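\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}

\title[Curvature bounds via branched covers]{Subsets of two-dimensional CAT($\kappa$) spaces\\ and branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lytchak and Stadler on upper curvature bounds of subsets in dimension two. It recovers the intrinsic metric of the subset from iterated branched double covers of the ambient space.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following result of Lytchak and Stadler \cite[Theorem~1]{LS}.

\begin{thm}\label{thm_main}
Let $X$ be a contractible CAT($\kappa$) space of dimension two. If a closed subset $A\subset X$ is Lipschitz connected and $H_1(A;\Z)=0$, then the induced intrinsic metric on $A$ is CAT($\kappa$).
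\end{thm}

Here $\kappa$ is any real number and $X$ need not be locally compact. Before \cite{LS}, planar sets had been treated in \cite{Bishop} and \cite{Ricks_planar}, with a generalization in \cite{LW}. Ricks \cite{Ricks} had settled the case of locally finite polyhedral complexes with $\kappa\leq 0$. A further special case occurs in \cite{NSY}.

The proof in \cite{LS} cuts a Jordan curve in $A$ along geodesics until all pieces are small, and then glues majorizations of the pieces. Its hard part is to show that the pieces do become small. This rests on the extension of geodesics in supports of homology classes, on the spaces of directions of these supports, and on a filling radius estimate. Our argument uses none of these, and it needs neither cuts nor majorizations. We leave $A$ as it is and change the space around it.

It is convenient to work modulo $2$. We call a space \emph{acyclic} if it has the singular $\Z_2$-homology of a point. Since $H_1(A;\Z_2)=H_1(A;\Z)\otimes\Z_2$, Theorem~\ref{thm_main} is contained in

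\begin{thm}\label{thm_mod2}
Let $X$ be an acyclic CAT($\kappa$) space of dimension at most two. If a closed subset $A\subset X$ is Lipschitz connected and $H_1(A;\Z_2)=0$, then the induced intrinsic metric on $A$ is CAT($\kappa$).
\end{thm}

The ingredients are known. That branched covers preserve upper curvature bounds goes back to Gromov \cite[Section~4.4]{Gromov}, and was proved for CAT($\kappa$) spaces and convex branch loci by Allcock \cite{Allcock}. Lifting repeatedly to covers until a bounded quantity stops growing is the tower method of Papakyriakopoulos \cite{Papa}. It was carried out with double covers in \cite{SW}, for $2$-complexes in \cite{Howie}, and for non-positively curved complexes in \cite{HM}. The one step we share with \cite{LS} is Corollary~\ref{cor_point}, a basic property of supports of top-dimensional classes; compare \cite[p.~2342]{Huang}, \cite[Section~2]{Ricks} and \cite[Section~4]{LS}. We prove all of this in the form needed, and quote only textbook facts.

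\bigskip

\noindent{\bf Sketch of proof.}
A double cover of $X$ branched over a point $p\notin A$ is again an acyclic CAT($\kappa$) space of dimension at most two. Since $A$ has no first homology, it lifts to this cover. The intrinsic metric of $A$ stays the same, while ambient distances between its points can only grow.

Suppose that the geodesic between $x,y\in A$ does not stay close to $A$, and close it up by a path in $A$. In dimension two, the resulting loop winds around some point $p\notin A$ at a definite distance from the geodesic. In a suitable cover branched over $p$, the shortest path from $x$ to $y$ must pass through $p$, so it is longer by a definite amount. This can be repeated only finitely often, because the ambient distance never exceeds the intrinsic one. It follows that intrinsic distances below the diameter of the model surface are limits of distances in CAT($\kappa$) spaces, and the comparison inequality passes to the limit.

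\section{Metric geometry}

\subsection{Basics and notation}
We write $|x,y|$ or $|x,y|_X$ for distances, $B_r(x)$ and $\bar B_r(x)$ for open and closed balls, $N_r(A)$ for open neighborhoods, and $\ell(\gamma)$ for lengths. A subset $A$ is \emph{Lipschitz connected} if any two of its points are joined by a path of finite length in $A$. The infimum of these lengths is the \emph{induced intrinsic metric}, and the resulting metric space is denoted by $\hat A$.

If $A$ is closed in a complete space $X$, then $\hat A$ is complete. Indeed, a sequence with $|a_n,a_{n+1}|_{\hat A}<2^{-n}$ converges in $X$ to some $a\in A$. Concatenating paths, we see that $|a_n,a|_{\hat A}\leq 2^{1-n}$.

Let $D_\kappa\in(0,\infty]$ be the diameter of the model surface $M^2_\kappa$. Consider a complete metric space in which points at distance $<D_\kappa$ are joined by geodesics. By \cite[II.1.7]{BH}, each of the following conditions on its geodesic triangles of perimeter $<2D_\kappa$ is equivalent to the space being CAT($\kappa$).
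\begin{itemize}
\item \emph{Distance comparison}: the distance from a vertex to a point of the opposite side is at most the corresponding distance in the comparison triangle in $M^2_\kappa$.
\item \emph{Angle comparison}: if the vertices are distinct, then each angle is at most the corresponding angle of the comparison triangle.
\end{itemize}
Let such a triangle be divided in two by a geodesic from a vertex to an inner point of the opposite side. By Alexandrov's lemma, it satisfies angle comparison if both parts do \cite[II.4.10]{BH}.

In a CAT($\kappa$) space, the geodesic $xy$ between points at distance $<D_\kappa$ is unique and depends continuously on its ends. Local geodesics of length $<D_\kappa$ are geodesics, and balls of radius $<D_\kappa/2$ are convex and contractible \cite[II.1.4]{BH}.

The \emph{dimension} of a CAT($\kappa$) space is the supremum of the covering dimensions of its compact subsets. This is the notion used in \cite{LS}; see \cite[Theorem~A]{Kleiner} for equivalent definitions. From now on, $H_*$ is singular homology with coefficients in $\Z_2$.

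\subsection{Points near a geodesic}
The following standard observation will serve in both of our limit arguments.

\begin{lem}\label{lem_near}
For $L<D_\kappa$ and $\eps>0$ there is $\delta>0$ with the following property. Let $c:[0,1]\to X$ be a constant speed geodesic of length $l\leq L$ from $x$ to $y$ in a CAT($\kappa$) space $X$. If $t\in[0,1]$ and $z\in X$ satisfy
\[|x,z|\leq tl+\delta\quad\text{and}\quad |z,y|\leq(1-t)l+\delta,\]
then $|z,c(t)|\leq\eps$.
\end{lem}

\begin{proof}
If $\delta<D_\kappa-L$, the triangle $xyz$ has perimeter $<2D_\kappa$. By distance comparison we may therefore assume $X=M^2_\kappa$. There the claim follows by compactness, since for $\delta=0$ the inequalities force $z=c(t)$.
\end{proof}

\section{Branched double covers}\label{sec_cover}

Let $X$ be a connected CAT($\kappa$) space, let $p\in X$, and let $\varphi:H_1(X\setminus\{p\})\to\Z_2$ be a homomorphism. Since $X\setminus\{p\}$ is locally contractible, it has a two-sheeted covering $q:W\to X\setminus\{p\}$, possibly disconnected, in which a loop lifts to loops if and only if $\varphi$ vanishes on its class.

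Add to $W$ a single point $p'$, put $q(p')=p$, and take the sets $q^{-1}(B_r(p))$ as a neighborhood basis at $p'$. We call $X'=W\cup\{p'\}$ the \emph{branched double cover} defined by $p$ and $\varphi$. We abbreviate $\bar a=q(a)$ and set
\[|a,b|=\inf\{\ell(q\circ\gamma):\gamma\text{ is a path from $a$ to $b$ in $X'$}\}.\]
A piecewise geodesic path from $\bar a$ to $p$, stopped when it first reaches $p$, lifts uniquely to a path from $a$ to $p'$. Hence all distances are finite, and
\begin{equation}\label{eq_radial}
|a,p'|=|\bar a,p|\quad\text{whenever }|\bar a,p|<D_\kappa .
\end{equation}
Lifting paths in small convex balls shows that $q$ maps a small ball around any $a\in W$ isometrically onto a ball around $\bar a$. So we have defined a metric which induces the topology of $X'$. The map $q$ is $1$-Lipschitz and preserves lengths of paths.

The space $X'$ is complete. Indeed, a Cauchy sequence projects to a convergent sequence. If the limit is $p$, we apply \eqref{eq_radial}. Otherwise a subsequence lies in one sheet over a small ball around the limit, and converges there.

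\begin{lem}\label{lem_dist}
Any $a,b\in X'$ with $|a,b|<D_\kappa$ are joined by a geodesic. Moreover, either $|a,b|=|\bar a,p|+|p,\bar b|$, or the geodesic $\bar a\bar b$ misses $p$ and lifts to a path from $a$ to $b$.
\end{lem}

\begin{proof}
Set $s=|\bar a,p|+|p,\bar b|$. If $s\leq|a,b|$, then the lifts of $\bar ap$ and $p\bar b$ form a geodesic of length $s$ from $a$ to $b$.

Otherwise there is a path $\gamma$ from $a$ to $b$ of length $l<\min\{s,D_\kappa\}$. The set
\[\{z\in X:|\bar a,z|+|z,\bar b|\leq l\}\]
contains $q\circ\gamma$ and $\bar a\bar b$, but not $p$. With each point $z$ it contains the geodesic $\bar az$, so it is contractible. Thus $\bar a\bar b$ is homotopic to $q\circ\gamma$ in $X\setminus\{p\}$ with fixed ends, and lifts to a path from $a$ to $b$. This lift has length $|\bar a,\bar b|\leq|a,b|$, so it is a geodesic.
\end{proof}

The first assertion of the next proposition is the case of Allcock's theorem \cite{Allcock} in which the branch locus is a point.

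\begin{prop}\label{prop_cover}
The space $X'$ is CAT($\kappa$). If $X$ is acyclic and of dimension at most two, then so is $X'$.
\end{prop}

\begin{proof}
\emph{Curvature.} We verify angle comparison for a triangle $\triangle\subset X'$ with distinct vertices and perimeter $<2D_\kappa$. A side which misses $p'$ projects to a local geodesic of length $<D_\kappa$, hence to a geodesic. So if $p'\notin\triangle$, then $q(\triangle)$ is a triangle in $X$ with the same side lengths and angles, and we are done.

If $p'\in\triangle$, Alexandrov's lemma allows us to assume that $p'$ is a vertex. Call the other vertices $a$ and $b$. By \eqref{eq_radial}, the sides $ap'$ and $bp'$ are the unique lifts of $\bar ap$ and $\bar bp$ starting at $a$ and $b$. If the side $ab$ contains $p'$, it is therefore the union of the other two sides, and angle comparison is trivial.

Otherwise $q(\triangle)$ is a triangle with the same side lengths as $\triangle$, and $q$ preserves the angles at $a$ and $b$. It remains to see that it preserves the angle at $p'$. As $p\notin\bar a\bar b$, the comparison angle of $q(\triangle)$ at $p$ is less than $\pi$, and so is the angle itself. Hence, for all $u\in ap'$ and $v\in bp'$ different from $p'$, the geodesic $\bar u\bar v$ misses $p$. These geodesics depend continuously on $(u,v)$, and $\bar a\bar b$ lifts to the side $ab$. By homotopy lifting, each $\bar u\bar v$ lifts to a path from $u$ to $v$. Thus $|u,v|=|\bar u,\bar v|$, and the angles at $p'$ and $p$ agree.

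\emph{Dimension.} Since $q$ is a local isometry away from $p'$, a compact subset of $X'$ is a countable union of compact sets isometric to subsets of $X$. A compact metric space which is a countable union of closed sets of dimension at most two has dimension at most two, by the sum theorem \cite[Theorem~III.2]{HW}.

\emph{Homology.} Let $B$ be a small open ball around $p$ and $B'=q^{-1}(B)$ the corresponding ball around $p'$. Both are contractible. Denote by $C_*$ and $C'_*$ the singular $\Z_2$-chain complexes of the pairs $(X\setminus\{p\},B\setminus\{p\})$ and $(X'\setminus\{p'\},B'\setminus\{p'\})$. By excision, they compute the reduced homology of $X$ and of $X'$. Sending a simplex to the sum of its two lifts gives the exact transfer sequence
\[0\longrightarrow C_*\longrightarrow C'_*\stackrel{q}{\longrightarrow}C_*\longrightarrow0,\]
compare \cite[Section~2.B]{Hatcher}. Since the homology of $C_*$ vanishes, so does that of $C'_*$.
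\end{proof}

\section{Cycles in dimension two}

In this section, $X$ is an acyclic CAT($\kappa$) space of dimension at most two and $U\subset X$ is open. The dimension bound enters the proof of Theorem~\ref{thm_mod2} only through the next lemma. With integer coefficients it is a consequence of \cite[Theorem~A]{Kleiner}. We give the usual argument with nerves, which works modulo $2$ as well.

\begin{lem}\label{lem_H2}
$H_2(U)=0$.
\end{lem}

\begin{proof}
Let $\sigma$ be a $2$-cycle in a compact set $C\subset U$. It bounds in a compact set $K$ with $C\subset K\subset X$. Choose $0<\eps<D_\kappa/6$ with $N_{3\eps}(C)\subset U$. Cover $K$ by finitely many non-empty relatively open sets $V_i$ of diameter $<\eps$, no four of which have a common point. The nerve $P$ of this cover has dimension at most two, and a subordinate partition of unity defines a map $f:K\to P$.

Define $g:P\to X$ by sending the $i$-th vertex to a point of $V_i$, sending edges to geodesics, and filling triangles by geodesic coning from a vertex. For $x\in K$, the vertices of the smallest simplex containing $f(x)$ are sent into the convex ball $B_\eps(x)$. Hence so is the whole simplex. It follows that $g$ maps the smallest subcomplex $Q\supset f(C)$ into $U$, and that $g\circ f|_C$ is homotopic in $U$ to the inclusion, along geodesics.

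The cycle $f(\sigma)$ lies in $Q$ and bounds in $P$. Since $H_3(P,Q)=0$, it bounds in $Q$. Hence $g(f(\sigma))$ bounds in $U$, and so does $\sigma$.
\end{proof}

\begin{cor}\label{cor_point}
If a $1$-cycle $\Gamma$ in $U$ does not bound in $U$, then there is a point $p\in X\setminus U$ such that $\Gamma$ does not bound in $X\setminus\{p\}$.
\end{cor}

\begin{proof}
Let $\mathcal V$ be the family of open subsets of $X$ in which $\Gamma$ bounds. It is closed under finite intersections, by Lemma~\ref{lem_H2} and the Mayer--Vietoris sequence
\[0=H_2(V_1\cup V_2)\to H_1(V_1\cap V_2)\to H_1(V_1)\oplus H_1(V_2).\]
Suppose the claim fails. Since chains have compact images, every $p\notin U$ is then the center of a closed ball of positive radius whose complement belongs to $\mathcal V$.

As $X$ is acyclic, $\Gamma$ bounds in a compact set $K\subset X$. Choose finitely many of these balls $\bar B_1,\dots,\bar B_k$ such that the corresponding open balls $B_i$ cover $K\setminus U$. Then $\mathcal V$ contains $U\cup B_1\cup\dots\cup B_k$ and all the sets $X\setminus\bar B_i$. The intersection of these sets lies in $U$. So $\Gamma$ bounds in $U$, a contradiction.
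\end{proof}

\section{Reduction to a stretching lemma}

We call $(X,A)$ an \emph{admissible pair} if $X$ is an acyclic CAT($\kappa$) space of dimension at most two and $A\subset X$ is a non-empty Lipschitz connected subset with $H_1(A)=0$. We do not require $A$ to be closed.

\begin{lem}\label{lem_lift}
Let $(X,A)$ be admissible and let $q:X'\to X$ be a double cover branched over a point $p\notin A$. Let $A'$ be a path component of $q^{-1}(A)$. Then $(X',A')$ is admissible and $q:\hat A'\to\hat A$ is a bijective isometry.
\end{lem}

\begin{proof}
The map $q:A'\to A$ is onto, by path lifting. It is injective: a path in $A'$ between two points of a fiber projects to a loop in $A$, this loop is null-homologous in $A\subset X\setminus\{p\}$, and so the path is closed.

Since simplices are simply connected, every singular simplex of $A$ now has exactly one lift to $A'$. Thus $q$ identifies the singular chain complexes of $A'$ and $A$, and $H_1(A')=0$. In particular, $q$ induces a bijection between paths in $A'$ and paths in $A$, and it preserves their lengths. Together with Proposition~\ref{prop_cover}, this proves both claims.
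\end{proof}

Note that we do not claim, and will not use, that $q:A'\to A$ is a homeomorphism for the subspace topologies.

Given an admissible pair $(X,A)$, a \emph{tower} over $X$ is an admissible pair $(Y,A_Y)$ obtained from it by finitely many applications of Lemma~\ref{lem_lift}, possibly none. We denote it simply by $Y$. The projection $Y\to X$ is $1$-Lipschitz, and we use it to identify the points of $A_Y$ with those of $A$. A tower $Z$ over $Y$ is also a tower over $X$, and
\begin{equation}\label{eq_mono}
|x,y|_Y\leq|x,y|_Z\leq|x,y|_{\hat A}\quad\text{for all }x,y\in A.
\end{equation}

The following stretching lemma says that the upper bound in \eqref{eq_mono} is sharp. It will be proved in the next section.

\begin{lem}\label{lem_stretch}
Let $(X,A)$ be admissible with $A$ closed, and let $x,y\in A$ satisfy $|x,y|_{\hat A}<D_\kappa$. Then $x$ and $y$ are joined by a geodesic in $\hat A$. Moreover, for every tower $Y$ over $X$,
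\[|x,y|_{\hat A}=\sup\{|x,y|_Z: Z\text{ is a tower over }Y\}.\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm_mod2}]
The space $\hat A$ is complete. By Lemma~\ref{lem_stretch}, its points at distance $<D_\kappa$ are joined by geodesics. It remains to check distance comparison.

Consider a triangle $xyz$ in $\hat A$ of perimeter $<2D_\kappa$. Let $t\in[0,1]$ and let $w$ be the point on the side $yz$ with $|y,w|_{\hat A}=t\,|y,z|_{\hat A}$. The six distances between $x,y,z,w$ in $\hat A$ are at most half the perimeter, hence less than $D_\kappa$. Given $n\geq1$, apply Lemma~\ref{lem_stretch} to the six pairs in turn, each time starting from the tower already constructed. By \eqref{eq_mono}, we arrive at a tower $Y_n$ in which all six distances are within $\frac1n$ of those in $\hat A$.

Let $c_n:[0,1]\to Y_n$ be the constant speed geodesic from $y$ to $z$. Lemma~\ref{lem_near} gives $|w,c_n(t)|_{Y_n}\to0$, and therefore
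\[|x,w|_{\hat A}=\lim_{n\to\infty}|x,c_n(t)|_{Y_n}.\]
Since $Y_n$ is CAT($\kappa$), the distance $|x,c_n(t)|_{Y_n}$ is at most the corresponding distance in the comparison triangle of $x,y,z\in Y_n$. These comparison triangles converge to the comparison triangle of $x,y,z\in\hat A$. The required inequality follows.
\end{proof}

\section{Proof of the stretching lemma}

\subsection{Reduction to a single cover}
The effect of one well-chosen branched cover is described by

\begin{prop}\label{prop_step}
Let $(X,A)$ be admissible, let $x,y\in A$ satisfy $|x,y|_{\hat A}<D_\kappa$, and let $\delta>0$. Set
\[E_\delta=\{z\in X:|x,z|+|z,y|<|x,y|+\delta\}.\]
Then either $x$ and $y$ are joined by a path in $E_\delta\cap N_\delta(A)$, or there is a tower $X'$ over $X$ with $|x,y|_{X'}\geq|x,y|_X+\delta$.
\end{prop}

We first deduce the stretching lemma from it.

\begin{proof}[Proof of Lemma~\ref{lem_stretch}]
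Set $L=|x,y|_{\hat A}$. For fixed $\delta$, the second alternative of Proposition~\ref{prop_step} can occur at most $L/\delta$ times in succession, by \eqref{eq_mono}. Starting from $X_0=Y$, we thus find for each $n\geq1$ a tower $X_n$ over $X_{n-1}$ in which the first alternative holds with $\delta=\frac1n$. Let $\eta_n$ be the path in $X_n$ which it provides.

The numbers $l_n=|x,y|_{X_n}$ are non-decreasing and converge to some $l\leq L$. Let $c_n:[0,1]\to X_n$ be the constant speed geodesic from $x$ to $y$, and let $\gamma_n$ be its projection to $X$. We claim that the paths $\gamma_n$ converge to a path in $A$.

Given $\eps>0$, take $\delta\leq\eps$ as in Lemma~\ref{lem_near}. Let $n$ be so large that $\frac1n\leq\delta$ and $l-l_n\leq\delta$. For each $t\in[0,1]$, we apply Lemma~\ref{lem_near} to $c_n$ with two choices of the point $z\in X_n$.

First, for $m\geq n$, let $z$ be the projection of $c_m(t)$. Then $|x,z|\leq tl_m$ and $|z,y|\leq(1-t)l_m$, where $l_m\leq l_n+\delta$. Hence $|z,c_n(t)|\leq\eps$, and projecting to $X$ gives
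\[|\gamma_m(t),\gamma_n(t)|\leq\eps.\]
Second, let $z$ be a point of $\eta_n$ with $|x,z|=tl_n$. Then $|z,y|<(1-t)l_n+\frac1n$, so again $|z,c_n(t)|\leq\eps$. Since $z\in N_{1/n}(A_{X_n})$, projecting to $X$ gives
\[\gamma_n(t)\in N_{2\eps}(A).\]

As $X$ is complete and $A$ is closed, the paths $\gamma_n$ converge uniformly to a path $\gamma$ from $x$ to $y$ in $A$. They are all $l$-Lipschitz, so
\[L\leq\ell(\gamma)\leq l\leq L.\]
Thus $\gamma$ is a geodesic of $\hat A$, and $|x,y|_{X_n}\to L$.
\end{proof}

\subsection{Finding the branch point}
It remains to prove the proposition.

\begin{proof}[Proof of Proposition~\ref{prop_step}]
The sets $E=E_\delta$ and $N=N_\delta(A)$ are open. Assume that $x$ and $y$ lie in different path components of $E\cap N$. Let $\Gamma$ be the loop formed by the geodesic $xy\subset E$ and a path $\alpha$ from $y$ to $x$ in $A\subset N$. The Mayer--Vietoris boundary map
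\[H_1(E\cup N)\to H_0(E\cap N)\]
sends $[\Gamma]$ to $[x]+[y]\neq0$. So $\Gamma$ does not bound in $E\cup N$. By Corollary~\ref{cor_point}, there is a point $p\notin E\cup N$ such that $[\Gamma]$ is non-zero in the $\Z_2$-vector space $H_1(X\setminus\{p\})$.

Choose $\varphi:H_1(X\setminus\{p\})\to\Z_2$ with $\varphi([\Gamma])=1$, and let $X'$ be the branched double cover defined by $p$ and $\varphi$. Since $p\notin A$, Lemma~\ref{lem_lift} provides a tower $(X',A')$. Let $x',y'\in A'$ be the points over $x,y$. The path $\alpha$ lifts to a path from $y'$ to $x'$, but $\Gamma$ does not lift to a loop. Hence the geodesic $xy$ does not lift to a path from $x'$ to $y'$. As $|x',y'|\leq|x,y|_{\hat A}<D_\kappa$ and $p\notin E$, Lemma~\ref{lem_dist} yields
\[|x',y'|=|x,p|+|p,y|\geq|x,y|+\delta.\qedhere\]
\end{proof}

\end{document}
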